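\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Streaming Verification of Maximum Flows and Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{annotated streaming model}, a verifier with little memory reads a graph as a stream of updates and then reads a proof from an untrusted prover. A scheme is \emph{semi-streaming} if its proof length and its memory are both $\Ot(n)$. Such schemes are known for triangle counting and maximum matching. Thaler (2016) left open whether they exist for maximum flow and for shortest $s$-$t$ path.

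We show that they do. For every $1\le k\le n$, we verify \emph{maximum flow}, \emph{minimum-cost flow} and \emph{single-source shortest paths} in weighted directed graphs with memory $\Ot(k)$ and proof length $\Ot(n^2/k)$. For undirected graphs, we obtain the same bounds for \emph{global minimum cut} and \emph{maximum-weight matching}. All of these trade-offs are optimal up to polylogarithmic factors.

The prover never lists a flow. It gives each vertex a short label, and the labels of two vertices determine what fraction of the capacity between them is used.
\end{abstract}

\section{Introduction}

We study graph problems on \emph{annotated data streams}. A verifier makes one pass over a stream of updates that defines an $n$-vertex graph. Afterwards a prover, who knows the graph, sends a proof, and the verifier makes one pass over it as well. An honest proof must lead to the right answer, and no proof should be likely to lead to a wrong one. An \emph{$[h,k]$-scheme} has proof length $\Ot(h)$ and uses memory $\Ot(k)$.\footnote{Capacities and costs are integers of absolute value at most $W$, and $\Ot$ hides powers of $\log(nW)$.}

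The model is due to Chakrabarti, Cormode, McGregor and Thaler~\cite{CCMT14}. It describes a client that outsources a computation to a server it does not trust. For many graph problems, every scheme has $hk=\Omega(n^2)$ up to logarithmic factors, so the best balanced result one can hope for is an $[n,n]$-scheme. Thaler~\cite{Tha16} called such schemes \emph{semi-streaming} and constructed them for triangle counting and maximum cardinality matching. He named shortest $s$-$t$ path, maximum flow and diameter as problems for which none was known.

For flows, Cormode, Mitzenmacher and Thaler~\cite{CMT13} gave schemes based on linear programming duality. They need very little memory, but the proof contains an optimal flow and may have length $\Omega(n^2)$. For shortest paths, Chakrabarti, Ghosh and Thaler~\cite{CGT20} gave a $[Dn^2/k,k]$-scheme in unweighted graphs, where $D$ is the largest distance from the source. Their weighted schemes also pay a factor polynomial in $W$. When $k=n$ and $D=\Theta(n)$, these proofs are as long as the adjacency matrix. To our knowledge, no semi-streaming scheme was known for either problem.

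\subsection{Our Contributions}

We settle the questions on maximum flow and shortest paths, and we obtain the optimal proof length for every memory bound up to $n$. Section~\ref{sec:prelim} defines the two input formats: \emph{capacity streams}, which increase and decrease capacities, and \emph{arc streams}, which insert and delete arcs carrying a capacity and a cost. In all statements, $k$ is any integer with $1\le k\le n$.

\paragraph{Flows and Paths.} Our main result is the following.

\begin{theorem}\label{thm:maxflow}
There is an $[n^2/k,k]$-scheme that computes the maximum $s$-$t$ flow value of a directed graph given by a capacity stream.
\end{theorem}

The construction extends to costs and arbitrary supplies.

\begin{theorem}\label{thm:mincost}
There is an $[n^2/k,k]$-scheme that, given an arc stream with vertex supplies, computes the cost of a minimum-cost flow or reports that no feasible flow exists.
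\end{theorem}

This already gives the $s$-$t$ distance when there is no negative cycle. A direct scheme gives all distances from $s$, with no factor depending on $D$.

\begin{theorem}\label{thm:sssp}
There is an $[n^2/k,k]$-scheme that, given an arc stream with possibly negative costs, outputs the distance from $s$ to every vertex or reports that $s$ reaches a negative cycle.
\end{theorem}

\paragraph{Undirected Graphs.} Polylogarithmically many flows suffice to certify all cuts of an undirected graph at once.

\begin{theorem}\label{thm:global}
There is an $[n^2/k,k]$-scheme that computes the global minimum cut value of an undirected graph given by a capacity stream.
\end{theorem}

We also extend the matching schemes of~\cite{Tha16,CGT20} to weighted graphs, which need not be bipartite.

\begin{theorem}\label{thm:matching}
There is an $[n^2/k,k]$-scheme that computes the maximum weight of a matching in an undirected graph given by an arc stream.
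\end{theorem}

Appendix~\ref{app:lower} shows that all five theorems are tight up to polylogarithmic factors. We do not resolve Thaler's third problem, the diameter.

\paragraph{Note on Related Work.}
Our algebraic tool is the sum-check technique~\cite{LFKN92} in the one-message form of~\cite{AW09,CCMT14}. We apply it to the individual bits of vertex labels. The resulting certificates resemble proof labeling schemes~\cite{KKP10}.

Describing a flow by a rule on vertex pairs, and accessing it only through its degrees, is the \emph{pseudo-orientation} technique of Bals, Tinca and Nazari~\cite{BTN26} for cut queries. Implicit flows also appear in the streaming algorithms of van den Brand, Song and Weng~\cite{BSW26}, and Wice~\cite{Wic26} works with flows that are functions of vertex potentials. Our particular rule comes from classical duality for convex-cost flows~\cite{Roc84}. Theorem~\ref{thm:global} uses isolating cuts~\cite{LP20}, which Lee~\cite{Lee26} has used for cut-query certificates.

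\subsection{Organization and Technical Overview}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:subroutines} shows that the verifier can learn, for every vertex $u$, the sum over all $v$ of any function of the labels of $u$ and $v$ and of the arcs between them. Such a function depends on only polylogarithmically many bits, so it is a polynomial of polylogarithmic degree, whatever the size of the numbers those bits encode. This removes the dependence on $D$. The rest of the paper constructs labels for which these sums prove optimality.

\paragraph{Flows and Paths.}
A cut is easy to describe by labels, but a flow may use quadratically many arcs. In Section~\ref{sec:rules} we pick, among all flows with the required net outflows, the one of least quadratic energy. It uses the fraction $\clip(z_u-z_v)$ of each arc $u\to v$, for some vertex potentials $z$. Rounding $z$ to logarithmically many bits violates conservation by less than one unit in total. Cut values are integers, so the rounded rule still proves the exact bound. Section~\ref{sec:deriving} derives Theorems~\ref{thm:maxflow}--\ref{thm:sssp}.

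\paragraph{Undirected Graphs.}
For the global minimum cut (Section~\ref{sec:global}), we repeatedly halve a set of terminals. At each step, one flow handles the cuts containing many of the removed terminals, and a few isolating-cut certificates handle the others. For matching (Section~\ref{sec:matching}), we encode the laminar family of blossoms by logarithmically many numbers per vertex.

\section{Preliminaries}\label{sec:prelim}

Let $V=\{0,\dots,n-1\}$ with $n\ge2$, and let $W\ge 1$ be an integer. Logarithms are to base two. A string is \emph{short} if it has $\Ot(1)$ bits. We write $[P]$ for the indicator of a statement $P$, and $b(S)=\sum_{u\in S}b_u$ for a vector $b$. Finally, $\clip(a)=\min\{1,\max\{0,a\}\}$.

Consider a directed multigraph with nonnegative integer capacities $U_e$. A \emph{flow} is a real vector $f$ with $0\le f_e\le U_e$ for each arc $e$. Its outflow minus its inflow at $u$ is $\net_f(u)$. A vector $b$ is \emph{routable} if $\net_f=b$ for some flow $f$. Let $\cut(S)$ be the total capacity of the arcs leaving $S$. By the max-flow min-cut theorem, $b$ is routable exactly when its entries sum to zero and $b(S)\le\cut(S)$ for all $S$. For cut problems, an undirected edge is treated as two opposite arcs of equal capacity.

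\paragraph{Streams.}
A \emph{capacity stream} consists of tokens $(u,v,\delta)$ with $u\ne v$ and integer $|\delta|\le W$. Each token adds $\delta$ to the capacity $U(u,v)$, and the final capacities lie in $\{0,\dots,W\}$.

An \emph{arc stream} inserts and deletes \emph{records}. A record consists of a pair $(u,v)$ with $u\neq v$, a capacity $U(u,v)\in\{0,\dots,W\}$ and a cost $c(u,v)\in\{-W,\dots,W\}$. A deletion repeats the record it removes. At the end, each ordered pair has at most one record, and pairs without one have capacity zero. Further tokens may add integers to the \emph{supplies} $b_u$, whose final values satisfy $|b_u|\le nW$.

\paragraph{Schemes.}
The verifier has private random bits. It reads the stream, reads the proof, and then accepts or rejects. Its answer may be written to a write-only tape along the way. For every input we require the following.
\begin{enumerate}
\item Some proof makes the verifier accept with the correct answer with probability one.
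\item Every proof makes it accept with an incorrect answer with probability at most $1/3$.
\end{enumerate}
We measure only memory and proof length.

\section{Useful Subroutines}\label{sec:subroutines}

We first separate the algebra from the graph theory. A \emph{certificate} consists of a short \emph{header} and a short \emph{label} for every vertex. A \emph{pair function} assigns to each $(u,v)\in V^2$ an integer of absolute value $(nW)^{O(1)}$. It must be computable in space $\Ot(1)$ from the header, the names and labels of $u$ and $v$, and, in an arc stream, the records on $(u,v)$ and $(v,u)$. Three pair functions define the \emph{row sum}
\[
 \sum_{v\in V}\bigl(\varphi_0(u,v)+U(u,v)\,\varphi_1(u,v)+U(v,u)\,\varphi_2(u,v)\bigr)
\]
at each vertex $u$.

\begin{definition}
A \emph{local check} is a deterministic algorithm with memory $\Ot(1)$. It reads the header. Then, for $u=0,\dots,n-1$, it reads the label of $u$, the supply $b_u$, and $\Ot(1)$ row sums at $u$, whose pair functions are fixed in advance. It \emph{solves} a problem if, on every input, some certificate makes it accept with the correct answer and no certificate makes it accept with an incorrect one.
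\end{definition}

A local check can test a condition at every vertex and add up quantities over all vertices. For example, if the labels mark a set $S$, it can compute $\cut(S)$. It can also count the arcs that violate a condition on their endpoints' labels. We may run $\Ot(1)$ local checks side by side.

\begin{lemma}[From Local Checks to Schemes]\label{lem:local}
A problem that is solved by a local check has an $[n^2/k,k]$-scheme for every $1\le k\le n$.
\end{lemma}

\begin{proof}
The proof sent to the verifier starts with the certificate. We first express the input of the local check by polynomials and then verify their values.

\emph{Polynomials.} Define $m=\Ot(1)$ integer matrices $X_1,\dots,X_m$, indexed by $V^2$, whose entries at $(u,v)$ list the following data:
\begin{itemize}
\item the constant $1$, stored in $X_1$;
\item the bits of the names and labels of $u$ and $v$;
\item in an arc stream, a presence bit and the bits of the record for each of $(u,v)$ and $(v,u)$, all zero if the record is absent;
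\item the numbers $U(u,v)$, $U(v,u)$ and $[u=v]\,b_u$.
\end{itemize}
Each matrix is a fixed matrix plus a sum of contributions, one from each token and one from each label. A deletion subtracts the bits that the corresponding insertion added. The verifier can enumerate the entries of each contribution in space $\Ot(1)$.

Fix the header. A pair function depends on $\Ot(1)$ of the listed bits, and we replace it by its multilinear extension in those bits (taking the value zero on invalid encodings). This is an integer polynomial of degree $\Ot(1)$. It can be evaluated modulo a short prime in space $\Ot(1)$ by summing over all Boolean assignments. Thus every row sum at $u$ has the form
\begin{equation}\label{eq:row}
 \sum_{v\in V}P\bigl(X_1(u,v),\dots,X_m(u,v)\bigr)
\end{equation}
for such a polynomial $P$. The supply $b_u$ has this form too. So does each bit of the label of $u$, by using a pair function that vanishes for $v\neq u$. Hence $\Ot(1)$ polynomials $P_j$, of degree at most $d=\Ot(1)$, describe everything that the local check reads at $u$. Multiplying by $X_1$, we may assume $P_j(0,\dots,0)=0$.

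\emph{Verification.} Let $q=\lceil n/k\rceil$ and $N=nq$. Pad each matrix with zero columns to width $qk$, and cut each row into $q$ segments of length $k$. Number the segments $0,\dots,N-1$, row by row, and let $X_i\langle x,a\rangle$ be entry $a$ of segment $x$. Choose a prime $p$ with $\Ot(1)$ bits that exceeds both $3dN$ and twice the largest possible absolute value of~\eqref{eq:row}. Over $\F_p$, define
\[
 \widetilde X_i(z,a)=\sum_{x=0}^{N-1}X_i\langle x,a\rangle
 \prod_{\substack{0\le x'<N\\x'\ne x}}\frac{z-x'}{x-x'},
 \qquad
 g_j(z)=\sum_{a=1}^{k}P_j\bigl(\widetilde X_1(z,a),\dots,\widetilde X_m(z,a)\bigr).
\]
The polynomial $g_j$ has degree at most $dN$. Modulo $p$, the value of~\eqref{eq:row} for $P_j$ is the sum of $g_j(x)$ over the $q$ segments $x$ of row $u$. By the choice of $p$, this residue determines the integer.

Before the stream starts, the verifier picks $r\in\F_p$ uniformly. It maintains the $mk$ values $\widetilde X_i(r,a)$ while reading the stream and the labels, which is possible because they are linear in $X_i$. Having stored the header, it can then compute every $g_j(r)$.

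Next, for $z=0,\dots,dN$, the prover sends the values $g_j(z)$ for all $j$. Whatever is sent defines polynomials $g'_j$ of degree at most $dN$. As the values arrive, the verifier accumulates $g'_j(r)$ by Lagrange interpolation. It also adds up the values belonging to each row and passes the results to the local check. It accepts if the local check accepts and $g'_j(r)=g_j(r)$ for every $j$.

An honest proof is always accepted. Any proof is independent of $r$. If $g'_j\ne g_j$ for some $j$, these polynomials agree at $r$ with probability at most $dN/p<1/3$. Otherwise the local check receives its true input for the certificate that was sent, so it does not accept an incorrect answer. The memory is $\Ot(k)$ and the proof length is $\Ot(n+N)=\Ot(n^2/k)$.
\end{proof}

\part{Flows and Paths}

\section{Describing a Flow by Vertex Labels}\label{sec:rules}

Suppose every vertex on the left of a complete bipartite graph must send one unit to every vertex on the right. Listing the flow takes quadratic space, although the flow itself is easy to describe. We show that every routable vector has a flow with a short description, up to a small error.

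For a positive integer $Q$ and integer potentials $y$, define
\[
 \rho_y(u,v)=\clip\Bigl(\frac{y_u-y_v}{Q}\Bigr).
\]
Let $f_y$ send $U_e\,\rho_y(u,v)$ along each arc $e$ from $u$ to $v$. This respects the capacities for every choice of $y$. The rule $\rho_y$ is defined on all pairs and does not refer to the arcs of the graph.

\begin{lemma}[Flow Rules]\label{lem:rule}
Consider a directed multigraph on $\nu$ vertices with integer capacities summing to at most $Q/4$. An integer vector $b$ is routable if and only if some $y\in\{0,\dots,\nu Q\}^{\nu}$ satisfies
\begin{equation}\label{eq:error}
 \sum_u\bigl|\net_{f_y}(u)-b_u\bigr|<1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that~\eqref{eq:error} holds. The net outflows sum to zero, so the entries of $b$ sum to an integer of absolute value less than one, which must be zero. For every set $S$,
\[
 \cut(S)\ge\sum_{u\in S}\net_{f_y}(u)>b(S)-1 .
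\]
Both $\cut(S)$ and $b(S)$ are integers. Hence $b(S)\le\cut(S)$, and $b$ is routable.

Conversely, let $b$ be routable, and discard the arcs of capacity zero. Among the flows with $\net_f=b$, choose $f^*$ minimizing $\sum_e f_e^2/(2U_e)$. This is a convex program with linear constraints, so the conservation constraints have Lagrange multipliers $z_u$. For each arc $e$ from $u$ to $v$, the value $f^*_e$ then minimizes
\[
 \frac{a^2}{2U_e}-(z_u-z_v)\,a\qquad\text{over }0\le a\le U_e .
\]
Therefore $f_e^*=U_e\clip(z_u-z_v)$.

Sort the distinct values of $z$ and shrink every gap larger than one to exactly one. This preserves their order. A positive difference is either unchanged, or is at least one both before and after. Thus no value $\clip(z_u-z_v)$ changes, and after a translation we have $0\le z_u\le \nu-1$ for all $u$.

Set $y_u=\lfloor Qz_u\rfloor$. Each $(y_u-y_v)/Q$ is within $1/Q$ of $z_u-z_v$, and $\clip$ is $1$-Lipschitz. So $f_y$ and $f^*$ differ by at most $U_e/Q$ on arc $e$. Each arc affects two vertices, so the left side of~\eqref{eq:error} is at most $2\sum_eU_e/Q\le1/2$.
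\end{proof}

For the input graph we take $Q=4n^2W$, so each potential has $O(\log(nW))$ bits. The function $Q\rho_y$ is integer-valued, and
\begin{equation}\label{eq:net}
 Q\,\net_{f_y}(u)=\sum_{v\in V}\bigl(U(u,v)\,Q\rho_y(u,v)-U(v,u)\,Q\rho_y(v,u)\bigr)
\end{equation}
is a row sum. A local check that knows $b_u$ at each vertex can therefore test~\eqref{eq:error}. We call this \emph{certifying that $b$ is routable}.

\section{Deriving the Flow and Shortest Path Schemes}\label{sec:deriving}

By Lemma~\ref{lem:local}, it suffices to give a local check for each problem.

\subsection{Maximum Flow}

\begin{proof}[Proof of Theorem~\ref{thm:maxflow}]
The header contains an integer $F\geq0$. The labels mark a set $S$ and contain potentials $y$. The check tests that $s\in S$, $t\notin S$ and $\cut(S)=F$. It also certifies that the vector with $F$ at $s$, $-F$ at $t$ and zero elsewhere is routable. It outputs $F$.

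If the tests pass, there is an $s$-$t$ flow of value $F$ and an $s$-$t$ cut of capacity $F$, so $F$ is optimal. For the true optimum, a minimum cut and the potentials of Lemma~\ref{lem:rule} pass the tests.
\end{proof}

\subsection{Minimum-Cost Flow}

Complementary slackness determines the flow on every arc of nonzero reduced cost. We apply the flow rule to the remaining arcs.

\begin{proof}[Proof of Theorem~\ref{thm:mincost}]
The header says whether the instance is feasible. Infeasibility is established either by $b(V)\ne0$ or by a marked set $S$ with $b(S)>\cut(S)$.

For a feasible instance, the label of $u$ contains a price $\pi_u\in\{-nW,\dots,0\}$ and a potential $y_u$. Define the reduced costs $c_\pi(u,v)=c(u,v)+\pi_u-\pi_v$ and the flow
\[
 f(u,v)=\begin{cases}
 U(u,v)&\text{if }c_\pi(u,v)<0,\\
 U(u,v)\,\rho_y(u,v)&\text{if }c_\pi(u,v)=0,\\
 0&\text{if }c_\pi(u,v)>0.
 \end{cases}
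\]
Pair functions can read costs and prices, so $Q\net_f(u)$ is a row sum as in~\eqref{eq:net}. The check tests $\sum_u|\net_f(u)-b_u|<1$ and outputs
\[
 C=\sum_{(u,v)}U(u,v)\min\{0,c_\pi(u,v)\}-\sum_u\pi_ub_u .
\]

Suppose the test passes. Let $b'$ be $b$ minus the net outflow obtained by saturating the arcs of negative reduced cost. This is an integer vector, and the test is exactly~\eqref{eq:error} for $b'$ in the subgraph of arcs with reduced cost zero. By Lemma~\ref{lem:rule}, $b'$ is routable in that subgraph. Hence some feasible flow saturates all arcs of negative reduced cost and avoids all arcs of positive reduced cost. Every feasible flow $f'$ has cost
\[
 \sum_{(u,v)}c_\pi(u,v)f'(u,v)-\sum_u\pi_ub_u\ \ge\ C,
\]
and the flow just found attains equality. So $C$ is the optimum.

For completeness, take an optimal flow. Its residual graph has no negative cycle. Let $\pi_u$ be the distance to $u$ in that graph from a new root joined to every vertex at cost zero. These prices are integers in the stated range, and every residual arc has nonnegative reduced cost. The optimal flow therefore routes $b'$ along the arcs of reduced cost zero, and Lemma~\ref{lem:rule} supplies $y$.
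\end{proof}

\subsection{Single-Source Shortest Paths}

Here every record is an arc, and its cost is its length.

\begin{proof}[Proof of Theorem~\ref{thm:sssp}]
Suppose first that the header claims that no negative cycle is reachable. The label of $v$ contains $d_v\in\{-nW,\dots,nW\}\cup\{\infty\}$ and a rank $r_v\in\{0,\dots,n-1\}$. By counting incoming arcs in row sums, the check tests that
\begin{enumerate}
\item $d_s=0$;
\item no arc $u\to v$ with $d_u<\infty$ has $d_u+c(u,v)<d_v$;
\item every $v\ne s$ with $d_v<\infty$ has an incoming arc $u\to v$ with $d_u+c(u,v)=d_v$ and $r_u<r_v$.
\end{enumerate}
It outputs the values $d_v$. By the first two tests, every walk from $s$ to $v$ has length at least $d_v$; in particular, $d_v$ is finite if such a walk exists. If $d_v$ is finite, follow the arcs of the third test backward from $v$. The ranks decrease, so we reach $s$ and obtain a path of length $d_v$. Thus the output is correct. The true distances, together with the depths in a shortest path tree, pass all tests.

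Now suppose the header claims a reachable negative cycle. Each label contains a rank in $\{0,\dots,n-1,\infty\}$ and possibly the name of a \emph{successor}. The check tests that every vertex of finite rank other than $s$ has an in-neighbor of smaller rank. It tests that every vertex with a successor has finite rank, has an arc to its successor, and is named as successor exactly once, and that no other vertex is named. These arcs then form disjoint cycles reachable from $s$. The check accepts if their total length is negative. Any reachable simple negative cycle, with hop distances from $s$ as ranks, passes these tests.
\end{proof}

\begin{remark}
Lengths may instead be given by increments, with final values in $\{0,\dots,W\}$ and zero meaning that the arc is absent. Each bit of a length is then a polynomial of degree at most $W$ in that length over $\F_p$, for $p>W$. Substituting these polynomials in Lemma~\ref{lem:local} multiplies $d$ by at most $W$ and gives a $[Wn^2/k,k]$-scheme. In particular, Theorem~\ref{thm:sssp} holds unchanged for unweighted graphs given by increments.
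\end{remark}

\part{Undirected Graphs}

\section{Global Minimum Cut}\label{sec:global}

A marked set gives an upper bound on the minimum cut. For the lower bound, we cannot afford one flow for each vertex. We use $\Ot(1)$ flows, starting with the cuts that separate one terminal from all others.

\subsection{Isolating Cuts}

The next lemma turns the isolating-cuts argument of~\cite{LP20} into a local check.

\begin{lemma}\label{lem:isolating}
Let $T\subseteq V$ with $|T|\ge2$ be specified by the labels, and let $\lambda$ be a nonnegative integer in the header. There is a local check that accepts some certificate if and only if $\cut(S)\ge\lambda$ for every $S$ with $|S\cap T|=1$.
\end{lemma}

\begin{proof}
For each of the $\lceil\log n\rceil$ bit positions $j$, let $T_j$ contain the vertices of $T$ whose names have a one in position $j$. The labels specify a set $C_j$ with $C_j\cap T=T_j$ and an integer vector $b^j$ that vanishes outside $T$. The check tests these conditions, tests $b^j(C_j)=\cut(C_j)$, and certifies that $b^j$ is routable. Any set $C$ with $C\cap T=T_j$ then satisfies
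\[
 \cut(C)\ge b^j(C)=b^j(C_j)=\cut(C_j).
\]
Conversely, a minimum such cut and an integral maximum flow pass the tests. If $T_j$ is empty or all of $T$, we use $C_j=\emptyset$ or $C_j=V$, respectively, and $b^j=0$.

Partition $V$ into \emph{regions} according to membership in the sets $C_j$. Distinct vertices $x\in T$ lie in distinct regions $Z_x$. Suppose $S\cap T=\{x\}$, and let $C$ be whichever of $C_j$ and $V\setminus C_j$ contains $x$. The sets $S\cup C$ and $C$ contain the same terminals, so $\cut(S\cup C)\ge\cut(C)$. Submodularity gives $\cut(S\cap C)\le\cut(S)$. Applying this for every $j$ in turn yields
\begin{equation}\label{eq:region}
 \cut(S\cap Z_x)\le\cut(S).
\end{equation}

Form an auxiliary directed multigraph on $V\cup\{o\}$. Keep every arc whose endpoints are in the same region, and redirect the head of every other arc to the new vertex $o$. Give supply $\lambda$ to each vertex of $T$ and supply $-\lambda|T|$ to $o$. The labels contain potentials for this multigraph, with $y_o$ in the header. Pair functions can tell whether two vertices share a region, so the net outflow at each $u\in V$, scaled by $Q$, is a row sum. The net outflow at $o$ is minus the sum of the others. The check can thus certify that these supplies are routable.

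If they are, every $S\subseteq Z_x$ containing $x$ has $\cut(S)\ge\lambda$, because its auxiliary cut equals its original cut. Together with~\eqref{eq:region}, this proves soundness.

Conversely, suppose all sets containing exactly one terminal have cut at least $\lambda$. The auxiliary cut of $S\subseteq V$ is the sum of $\cut(S\cap Z)$ over all regions $Z$, which is at least $\lambda|S\cap T|$. Sets containing $o$ have nonpositive supply. Hence the supplies are routable.
\end{proof}

\subsection{Halving the Terminals}

Set $K=8\lceil\log n\rceil$. We use the cut-counting theorem~\cite{KS96}: if the minimum cut is $\lambda>0$ and $\alpha$ is a positive integer, at most $n^{2\alpha}$ bipartitions have cut value at most $\alpha\lambda$.

\begin{lemma}\label{lem:halving}
Suppose the minimum cut is $\lambda>0$, and let $R\subseteq V$ with $|R|\ge2$. There is a set $R'\subseteq R$ with $1\le|R'|\le|R|/2$ such that
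\[
 \lambda\,|S\cap R|\le K\cut(S)\qquad\text{for all }S\subseteq V\setminus R'.
\]
\end{lemma}

\begin{proof}
Include each vertex of $R$ in $R'$ independently with probability $1/2$. The size condition holds with probability at least $1/2-1/4=1/4$.

For an integer $\alpha\ge1$, at most $2n^{2\alpha+2}$ sets $S$ satisfy $\alpha\lambda\le\cut(S)<(\alpha+1)\lambda$. If such a set has $|S\cap R|>K\alpha$, it avoids $R'$ with probability at most $n^{-8\alpha}$. The probability that this happens for some $\alpha$ and $S$ is at most
\[
 \sum_{\alpha\ge1}2n^{2-6\alpha}=\frac{2n^{-4}}{1-n^{-6}}<\frac14 .
\]
So some $R'$ meets the size condition and avoids all these events. Every nonempty $S\subseteq V\setminus R'$ is a proper subset of $V$ and belongs to one of the classes $\alpha$. It therefore has $|S\cap R|\le K\alpha\le K\cut(S)/\lambda$.
\end{proof}

Let $\mathcal A$ be the family of all residue classes in $V$ modulo the first $K\lceil\log n\rceil$ primes. It has $\Ot(1)$ members. Every $X\subseteq V$ with $1\le|X|<K$ meets some $A\in\mathcal A$ in exactly one vertex. To see this, fix $x\in X$. The product of $|x-x'|$ over $x'\in X\setminus\{x\}$ is a positive integer smaller than $n^K$, so one of these primes does not divide it. The class of $x$ modulo that prime works.

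\begin{proof}[Proof of Theorem~\ref{thm:global}]
The header contains $\lambda$, and the labels mark a nonempty proper subset of $V$ with cut $\lambda$. If $\lambda=0$, nothing more is needed.

Otherwise the labels also specify sets $V=R_0\supseteq R_1\supseteq\dots\supseteq R_L$, where $L\le\log n$, by giving each vertex the last index at which it is present. The check tests $|R_L|=1$. For every $i<L$, it performs two kinds of tests.
\begin{enumerate}
\item The labels give an integer vector that equals $\lambda$ on $R_i\setminus R_{i+1}$ and vanishes outside $R_i$. The check certifies that it is routable when all capacities are multiplied by $K$. Here we use $Q=4Kn^2W$.
\item For each $A\in\mathcal A$, it applies Lemma~\ref{lem:isolating} to $T=(A\cap R_i)\cup R_{i+1}$, provided that $|T|\ge2$.
\end{enumerate}
There are $\Ot(1)$ tests in total, so the labels are short.

Suppose all tests pass. Every bipartition has a nonempty side $S$ that avoids $R_L$. Let $i$ be the largest index with $S\cap R_i\ne\emptyset$. Then $S$ avoids $R_{i+1}$. If $|S\cap R_i|\ge K$, the first test gives
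\[
 K\cut(S)\ge\lambda|S\cap R_i|\ge K\lambda .
\]
If $|S\cap R_i|<K$, choose $A\in\mathcal A$ meeting $S\cap R_i$ in one vertex. The corresponding set $T$ has at least two vertices and meets $S$ in exactly one. The second test gives $\cut(S)\ge\lambda$. Thus $\lambda$ is the minimum cut value.

For completeness, construct the sets $R_i$ by Lemma~\ref{lem:halving}. Its inequality is the cut condition for sending $\lambda$ units from each vertex of $R_i\setminus R_{i+1}$ to the set $R_{i+1}$ with capacities multiplied by $K$. An integral such flow provides the vector for the first test. The second test can be passed because every nontrivial cut has value at least $\lambda$.
\end{proof}

\section{Maximum-Weight Matching}\label{sec:matching}

Each undirected edge is given by one record, whose cost is its weight $w(uv)\in\{0,\dots,W\}$. We use the theorem of Cunningham and Marsh~\cite{CM78}. It gives nonnegative integers $y_u$ and positive integers $z_B$, the latter indexed by a laminar family of odd sets of size at least three, such that
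\[
 y_u+y_v+\sum_{B\ni u,v}z_B\ge w(uv)\quad\text{for every edge }uv,
\]
and $\sum_uy_u+\sum_Bz_B\lfloor|B|/2\rfloor$ equals the maximum weight of a matching. All these integers are at most $nW$. A vertex may belong to linearly many sets $B$, so we compress the family by a heavy-path decomposition~\cite{ST83}.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
The label of $u$ optionally names a partner. The edges whose endpoints name each other form a matching, and the check computes its weight by row sums.

The label also contains a nonnegative integer $y_u$ and, for each $0\le j\le\log n$, a class name $a_j(u)$ and a nonnegative integer $\zeta_j(u)$. Define the pair function
\[
 Z(u,v)=\sum_j[a_j(u)=a_j(v)]\min\{\zeta_j(u),\zeta_j(v)\}.
\]
The check tests that no edge has $y_u+y_v+Z(u,v)<w(uv)$. Order the vertices of each class by decreasing $\zeta_j$, breaking ties by name, and number them from one. The position of $u$ in its class is a row sum, so the check can compute
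\[
 \Gamma=\sum_uy_u+\sum_j\ \sum_{u\text{ in an even position for }j}\zeta_j(u).
\]
It accepts and outputs $\Gamma$ if this is the weight of the given matching.

For soundness, define $B(j,a,\theta)=\{u:a_j(u)=a,\ \zeta_j(u)\ge\theta\}$ for integers $\theta\ge1$. Then $Z(u,v)$ counts the triples $(j,a,\theta)$ whose set contains both $u$ and $v$. A matching has at most $\lfloor|B|/2\rfloor$ edges inside any set $B$. Summing the tested inequality over its edges bounds its weight by
\[
 \sum_uy_u+\sum_{j,a,\theta}\lfloor|B(j,a,\theta)|/2\rfloor .
\]
Each $B(j,a,\theta)$ is an initial segment of its class, so $\lfloor|B(j,a,\theta)|/2\rfloor$ counts its vertices in even positions. The bound therefore equals $\Gamma$.

For completeness, view the laminar family as a forest. Call a child \emph{heavy} if it contains more than half of the vertices of its parent, and \emph{light} otherwise. The links to heavy children partition the family into chains. The \emph{level} of a chain is the number of light links above it, which is at most $\log n$. Distinct chains of the same level have disjoint largest sets.

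If $u$ lies in the largest set of a chain of level $j$, let $a_j(u)$ name that chain, and let $\zeta_j(u)$ be the sum of $z_B$ over the sets of the chain containing $u$. Otherwise put $\zeta_j(u)=0$ and use a separate default class. As $\theta$ varies, the nonempty sets $B(j,a,\theta)$ list each set $B$ of chain $a$ exactly $z_B$ times. Hence $Z(u,v)=\sum_{B\ni u,v}z_B$, and $\Gamma$ is the optimal dual value. Together with a maximum-weight matching, these labels pass the check.
\end{proof}

\section{Open Questions}

Of Thaler's three problems, the diameter remains. It concerns all pairs of vertices, and we do not know a local check for it. Even deciding whether the diameter is at most two would be interesting.

Our proofs have length at least $n$, because they contain a label for every vertex. Can maximum flow, or just $s$-$t$ reachability, be verified with proof length $n^{1-\varepsilon}$ and memory $n^{2-\varepsilon}$ for some $\varepsilon>0$?

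\appendix
\section{Optimality of the Trade-Off}\label{app:lower}

We record the standard reductions from \textsc{Index}. In this problem, Alice holds $x\in\{0,1\}^N$, and Bob holds a position whose bit he must output. Suppose Alice sends Bob $K'\ge1$ bits, and a prover who sees both inputs but not their random bits sends him $H\ge1$ bits. Then $HK'=\Omega(N)$~\cite{CCMT14}. A scheme gives such a protocol: Alice runs the verifier on the first part of the stream and sends its memory to Bob.

\begin{proposition}
Let $W\ge 3n$. For each problem in Theorems~\ref{thm:maxflow}--\ref{thm:matching}, a scheme with $H\ge1$ proof bits and $K'\geq 1$ memory bits satisfies $HK'=\Omega(n^2)$, even without deletions.
\end{proposition}

\begin{proof}
Alice encodes $N=\ell^2$ bits as a bipartite graph with $\ell$ vertices on each side and unit capacities, costs and weights. Bob must decide whether a given edge $ij$ is present. Each construction below has $O(\ell)$ vertices.

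For the directed problems, Alice directs her edges from left to right, and Bob adds unit arcs $s\to i$ and $j\to t$. The edge is present exactly when $t$ is reachable from $s$. This can be read from the maximum flow value, from the feasibility of sending one unit, or from the distance to $t$.

For matching, Bob attaches a new leaf to every vertex other than $i$ and $j$. The maximum matching has weight $2\ell-2+x_{ij}$.

For the global minimum cut, Alice adds a vertex $o$ and joins it to every other vertex $u$ with capacity $\ell-\deg(u)$, so that all her original vertices have weighted degree $\ell$. Bob adds capacity $3\ell$ between $i$ and $j$, and between $o$ and every vertex other than $i$ and $j$. The set $\{i,j\}$ has cut value $2\ell-2x_{ij}$, and every other bipartition has value at least $3\ell$.
\end{proof}

\end{document}
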